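\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\begin{document}

\title{Exact weak-field conductivity of two-dimensional systems in disordered magnetic fields with a fixed sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conductivity of the random flux model on the square lattice is studied analytically when the mean flux $B$ and its fluctuation tend to zero with a fixed ratio. An explicit asymptotic formula is proved for the Kubo--Greenwood conductivity at an energy resolution $B^{1+\beta}$, with $\beta>0$ small. This resolution is a vanishing fraction of both the spacing and the width of the Landau levels. The conductivity approaches $e^2/h$ times a strictly positive periodic function of $1/B$, and all its Shubnikov--de Haas harmonics are obtained. The Drude formula is shown to fail even after averaging over the oscillation, because intersecting cyclotron orbits enclose a common random flux. Near the band edge the conductivity is $(\pi/2)e^2/h$ times the variance of the local number of filled Landau levels.
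\end{abstract}

\maketitle

\section{Introduction}

Two-dimensional electrons in a random magnetic field have long been studied in connection with the half-filled Landau level.\cite{HLR} Kawarabayashi and Ohtsuki\cite{KO03,KO04} examined numerically a lattice model in which the mean and the fluctuation of the field are comparable. For fluxes distributed uniformly between $0$ and $h_{\rm rf}$ flux quanta, they found that the bulk conductivity remains of order $e^2/h$ as $h_{\rm rf}$ decreases. They also found a Shubnikov--de Haas oscillation that is stronger than the oscillation of the density of states. They interpreted the first observation by the Drude formula, which predicts a constant limit and no oscillation.

The available theories do not determine this limit. Aronov, Altshuler, Mirlin and W\"olfle showed that the random flux through a cyclotron orbit gives the Landau levels a Gaussian shape,\cite{AAMW1} and they took the conductivity to have the same harmonics as the density of states.\cite{AAMW2} The self-consistent Born approximation expresses the conductivity through the square of the averaged density of states.\cite{Ando,RMP} Classical corrections to the Drude formula are known for smooth disorder.\cite{EMPW,MWEPW,DMP} It is also known that a smooth potential shifts the Landau levels locally,\cite{RS} and that correlations of the local density of states then survive when the averaged oscillation is washed out.\cite{RAG} Rigorous work has dealt with localization in random fluxes near the band edges,\cite{EH} with Landau bands separated by gaps,\cite{BH} and with the ac conductivity of the Anderson model in the localized regime.\cite{KLM} In the present problem the width and the spacing of the Landau levels stay comparable, so that the disorder never becomes a small perturbation.

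In this paper we obtain the weak-field asymptotics exactly, for the model of Ref.~\onlinecite{KO04} and at every energy inside the band except its center. We prove that the conductivity is bounded above and below by positive multiples of $e^2/h$, that it keeps oscillating, and that its mean exceeds the Drude value. The conductivity is defined by the Kubo--Greenwood formula with a broadening that corresponds to a diverging number of cyclotron periods. The limit of zero broadening at a fixed field, where localization matters, is not treated. The result is stated in Sec.~III, proved in Secs.~IV--VI, and compared with the earlier descriptions in Sec.~VII.

\section{Model}

We set $\hbar$, the lattice constant and the hopping amplitude equal to one. The flux through the plaquette $p\in\mathbb Z^2$, in radians, is
\begin{equation}
b_p=B(1+\xi_p),
\end{equation}
where the $\xi_p$ are independent and uniform on $[-\sqrt{3\kappa},\sqrt{3\kappa}]$. Their variance $\kappa>0$ is arbitrary but fixed, and $\Ex$ denotes the average over them. The field has a fixed sign if $\kappa\le1/3$. The model of Ref.~\onlinecite{KO04} has $B=\pi h_{\rm rf}$ and $\kappa=1/3$.

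We spread each flux uniformly over its plaquette and choose a vector potential $A$. To a smooth function $a(k)$ on the Brillouin zone, called a symbol, we associate the operator\cite{Nenciu}
\begin{equation}
\Op(a)(x,y)=\hat a(x-y)\,e^{i\int_y^xA},\qquad
\hat a(n)=\int\frac{d^2k}{4\pi^2}\,a(k)e^{ik\cdot n},
\label{op}
\end{equation}
where $A$ is integrated along the straight segment. The Hamiltonian is
\begin{equation}
H=\Op(\varepsilon),\qquad \varepsilon(k)=-2(\cos k_1+\cos k_2),
\end{equation}
and the velocity is $i[H,x_j]=\Op(v_j)$ with $v_j=\partial\varepsilon/\partial k_j$. By the sublattice symmetry, the signs of the hopping and of the energy are immaterial. We take $-4<E<0$.

The Fermi sea $\Omega=\{\varepsilon<E\}$ is regarded as a convex subset of the plane. Its boundary is $\cC$ and its area is $S$. We write
\begin{equation}
T=\frac{dS}{dE},\quad \omega_c=\frac{2\pi B}{T},\quad \varphi=\frac SB-\pi,\quad
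d\mu=\frac{|dk|}{4\pi^2|v|},\quad \rho=\oint_\cC d\mu=\frac{T}{4\pi^2}.
\end{equation}
The cyclotron motion along $\cC$ is generated by $D=v_2\partial_{k_1}-v_1\partial_{k_2}$. This flow has period $T$, and it takes $k$ to $-k$ in half a period.

Let $\delta_1\ge0$ be a smooth even function of unit integral supported in $[-1,1]$, and let $\delta_\eta(x)=\delta_1(x/\eta)/\eta$. The Kubo--Greenwood conductivity of the infinite system, in units of $e^2/h$, is
\begin{equation}
\sigma_\eta(E,\omega)=2\pi^2\,\Ex\langle0|\Op(v_1)P'\,\Op(v_1)P|0\rangle,\qquad
P=\delta_\eta(H-E),\quad P'=\delta_\eta(H-E-\omega).
\label{kubo}
\end{equation}
The static conductivity is the case $\omega=0$. For $\omega>0$, the absorption at Fermi energy $E_F$ is the average of Eq.~(\ref{kubo}) over $E_F-\omega<E<E_F$.

\section{Conductivity}

For $k,k'\in\cC$ we put $q=k-k'$, and we let $\Delta(q)$ be the area of $\Omega\setminus(\Omega+q)$. We define
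\begin{align}
W(k,k')&=\frac{2-\cos(k_1+k_1')-\cos(k_2+k_2')}{2-\cos q_1-\cos q_2},\label{W}\\
\cN(\varphi,\varphi';q)&=\sum_{m,m'\in\mathbb Z}
\exp\Big[i(m\varphi-m'\varphi')-\frac{\kappa S}{2}(m-m')^2-\kappa mm'\Delta(q)\Big].\label{N}
\end{align}
The factor $W$ is the squared Born amplitude of one plaquette. The factor $\cN$ is $4\pi^2$ times the joint density, modulo $2\pi$, of two centered Gaussian variables with variance $\kappa S$ and covariance $\kappa[S-\Delta(q)]$. These variables are the random fluxes through the orbits before and after a scattering.

Our result is the following. {\it There is a constant $\beta_0>0$ with this property. Fix $0<\beta<\beta_0$, $\kappa>0$, and a real number $\nu$ that is not an odd integer. Let $a$ be the solution on $\cC$ of
\begin{equation}
(D-2\pi i\nu/T)\,a=v_1,\qquad a(-k)=-a(k).
\label{aeq}
\end{equation}
Then, for $\eta=B^{1+\beta}$ and $B\to0$,
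\begin{equation}
\sigma_\eta(E,\nu\omega_c)=2\pi^2\kappa\oint\!\!\oint d\mu\,d\mu'\,W(k,k')\,|a(k)-a(k')|^2\,
\cN(\varphi,\varphi+2\pi\nu;q)+O(B^\beta),
\label{main}
\end{equation}
uniformly for $E$ in compact subsets of $(-4,0)$.}

The leading term depends neither on $\beta$ nor on the shape of $\delta_1$. In the static case $a=-k_2$, and the square symmetry gives
\begin{equation}
\sigma_\eta(E,0)=\sigma_*(\varphi)+O(B^\beta),\qquad
\sigma_*(\varphi)=\sum_{r\in\mathbb Z}\sigma_re^{ir\varphi},
\label{dc}
\end{equation}
with
\begin{equation}
\sigma_r=\pi^2\kappa\,e^{-\kappa Sr^2/2}\oint\!\!\oint d\mu\,d\mu'\,W|q|^2\sum_{m\in\mathbb Z}e^{-\kappa m(m+r)\Delta(q)}.
\label{harm}
\end{equation}
The series converges absolutely (Sec.~VI), and $\cN>0$ for $q\neq0$. Hence $\sigma_*$ is continuous and strictly positive, and the static conductivity lies between two positive constants for all small $B$.

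\section{Diffusion of the guiding center}

We first reduce the conductivity to a quantity attached to a single plaquette. The idea of replacing the velocity by that of the guiding center is due to Kubo, Miyake and Hashitsume.\cite{KMH} What has to be shown is that different plaquettes contribute incoherently.

\subsection{Conventions}

The positive constants $C$ and $c$ do not depend on $B$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le CB^{-N\beta}Y$ with an absolute constant $N$. In particular, logarithms of $B$ are $\prec1$. For operators and vectors these symbols refer to the norm.

Resolvents $G=(H-z)^{-1}$ are taken at $|z-E|\prec B$, and bounds on them may contain a further factor $(1+B/|{\rm Im}\,z|)^N$. Such bounds pass to $P$ and $P'$ by the Helffer--Sj\"ostrand formula.\cite{DS} This formula writes $P=\int\lambda(z)G(z)\,d^2z$, where $\lambda$ is supported in $|z-E|\le2\eta$ and obeys $|\lambda|\le C\eta^{-2}(|{\rm Im}\,z|/\eta)^N$ for any prescribed $N$.

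The operator $P$ is also a superposition of $e^{it(H-E)}$ with the weight $\hat\delta_1(\eta t)/2\pi$, where $\hat\delta_1$ is the Fourier transform of $\delta_1$. The power series shows that $e^{itH}(x,y)$ is exponentially small in $|x-y|$ when $|x-y|>C|t|$. Hence
\begin{equation}
|P(x,y)|\le C_n\eta^{-1}(\eta|x-y|)^{-n}\quad\text{for every }n,
\label{range}
\end{equation}
and a derivative with respect to a flux costs at most another factor $\eta^{-1}$. For the same reason, the fluxes at distances larger than $M=B^{-1-2\beta}$ affect a matrix element, up to a gauge phase, by less than any power of $B$. We call errors of this size negligible.

In the kernel of a product of two operators (\ref{op}), the phases combine into the straight-line phase and the flux through a triangle. That flux is at most $CB$ times the area of the triangle. Since the Fourier coefficients decay rapidly, the Schur test gives
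\begin{equation}
\Op(a)\Op(a')=\Op(aa')+O(B).
\label{prod}
\end{equation}
A symbol $g$ that vanishes on $\cC$ equals $(\varepsilon-E)\tilde g$ with $\tilde g$ smooth, so that
\begin{equation}
\Op(g)=(H-E)\Op(\tilde g)+O(B).
\label{div}
\end{equation}

\subsection{A bound for every flux configuration}

States near the energy $E$ cannot concentrate in a small region. We show that, for every configuration, every square $Q$ of side $r\ge1$ and every $\psi$,
\begin{equation}
\|1_Q\psi\|^2\le Cr\left(\|(H-E)\psi\|\,\|\psi\|+B\|\psi\|^2\right).
\label{mourre}
\end{equation}
The proof uses a positive commutator.\cite{Mourre} Take a smooth partition of unity on the Brillouin zone. One member vanishes near $\cC$, and on the support of each other member one of $\pm v_1,\pm v_2$ is positive. The first member is handled by Eq.~(\ref{div}).

Let $\chi$ be another member, say with $v_1>0$ on its support, and put $\psi_1=\Op(\chi)\psi$. Choose a strictly positive symbol $u$ equal to $v_1$ on that support. By Eq.~(\ref{prod}), $\Op(v_1-u)\psi_1=O(B\|\psi\|)$. Also $\Op(u)\ge c$, because $u-2c$ is the square of a real symbol when $c$ is small. Center $Q$ at the origin, and set $\theta=\arctan(x_1/r)$ and $g=(d\theta/dx_1)^{1/2}$. Since $|g(x)/g(y)-1|\le|x-y|/r$, we have $i[H,\theta]=g[\Op(v_1)+O(1/r)]g$ and $[\Op(a),g]=O(1/r)\,g$. Therefore
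\begin{equation}
(c-C/r)\|g\psi_1\|^2-CB\|\psi\|^2\le\langle\psi_1|i[H,\theta]|\psi_1\rangle\le\pi\|(H-E)\psi_1\|\,\|\psi_1\|.
\end{equation}
Here $\|(H-E)\psi_1\|\le C\|(H-E)\psi\|+CB\|\psi\|$, and $g^2\ge1/(2r)$ on $Q$. This proves Eq.~(\ref{mourre}) for large $r$, and hence for all $r\ge1$.

Let $Z=(|H-E|+B)^{-1/2}$, so that $\|Z\|\le B^{-1/2}$ and $\|Z^{-1}GZ^{-1}\|\prec1$. We apply Eq.~(\ref{mourre}) to the spectral subspaces $|H-E|\le2^jB$ and sum over the $O(|\ln B|)$ relevant values of $j$. This gives the first of the bounds
\begin{equation}
\|1_QZ\|^2\prec r,\qquad \|Z|x\rangle\|\prec1,\qquad \|Z(1+|x-p|)^{-1}Z\|\prec1.
\label{Z}
\end{equation}
The second is the case $r=1$. The third follows by summing over dyadic shells around $p$ up to the radius $1/B$, and using $\|Z\|^2\le1/B$ outside.

We take the derivative $\partial_p=\partial/\partial b_p$ by adding to $A$ a multiple of the Coulomb-gauge potential $A_p$ of a unit flux in $p$. Since $|A_p(x)|\le C/(1+|x-p|)$, Eq.~(\ref{Z}) shows that $Z(\partial_pH)Z$ and $Z(\partial_0\partial_pH)Z$ are $O_\prec(1)$. From $\partial_pG=-G(\partial_pH)G$ we obtain
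\begin{equation}
P(x,y),\ \partial_pP(x,y),\ \partial_0\partial_pP(x,y)\prec1,\qquad
\|P|x\rangle\|,\ \|(\partial_0P)|x\rangle\|\prec B^{-1/2},
\label{der}
\end{equation}
and the same for $P'$.

\subsection{The random force}

Keeping the first order in the triangle fluxes, we find that $i[H,\Op(a)]$ has, up to $O(B^2)$ in norm, the kernel
\begin{equation}
-e^{i\int_y^xA}\sum_{m+n=x-y}\hat\varepsilon(m)\hat a(n)\,\Psi(y,n,m).
\end{equation}
Here $\Psi$ is the flux through the oriented parallelogram $(y,\,y+n,\,y+n+m,\,y+m)$. Its uniform part is $B(n_1m_2-n_2m_1)$, which produces $B\,\Op(Da)$. Thus
\begin{equation}
\frac iB[H,\Op(a)]=\Op(Da)+F[a]+O(B),\qquad F[a]=\sum_p\xi_pw_p.
\label{force}
\end{equation}
The operator $w_p$ has the kernel $e^{i\int_y^xA}w(x-p,y-p)$. The function $w(x,y)$ is nonrandom and independent of $B$, and it decays faster than any power of $|x|+|y|$.

Its Fourier transform $\tilde w(k,k')=\sum_{x,y}e^{-ik\cdot x}w(x,y)e^{ik'\cdot y}$ satisfies
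\begin{equation}
|\tilde w(k,k')|^2=W(k,k')\,|a(k)-a(k')|^2\qquad(k,k'\in\cC).
\label{born}
\end{equation}
To see this, note that $w$ is the derivative at $b=0$ of $i[H,\Op(a)]$ in a system with a single flux $b$ in the plaquette $[0,1]^2$. Take $A=(0,b\min(x_1,1))$ on the half strip $x_1>0$, $0<x_2<1$, and $A=0$ elsewhere. Then $w=i[V,a]+i[\varepsilon,\dot a]$, where $V$ and $\dot a$ are the derivatives of $H$ and $\Op(a)$. Each of these two kernels differs from its translate along $x_1$ by a rapidly decaying kernel, so its Fourier transform is smooth for $q_1\ne0$. The second commutator carries the factor $\varepsilon(k)-\varepsilon(k')$ and therefore drops out on $\cC$. In the first, $V=-i\sum_{j\ge1}|j,1\rangle\langle j,0|+{\rm h.c.}$ gives
\begin{equation}
|\tilde V(k,k')|^2=\frac{\sin^2[(k_2+k_2')/2]}{\sin^2(q_1/2)}.
\end{equation}
When $\varepsilon(k)=\varepsilon(k')$, this ratio is unchanged by exchanging the indices $1$ and $2$. Adding numerators and denominators gives Eq.~(\ref{W}). The case $q_1=0$ follows by continuity.

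For operators that are covariant under translations of the fluxes, $\Ex\langle0|\cdot|0\rangle$ is the trace per site. Hence $\|Y\|_*^2=\Ex\langle0|Y^\dagger P'YP|0\rangle$ defines a seminorm, and $\sigma_\eta=2\pi^2\|\Op(v_1)\|_*^2$. Equation (\ref{der}), the bound $\|P'\|\le C/\eta$ and the support of $\delta_\eta$ give
\begin{equation}
\|Y\|_*\prec B^{-1/2}\|Y\|,\qquad \|[H,Y]-\omega Y\|_*\le2\eta\|Y\|_*.
\label{semi}
\end{equation}
Odd functions on $\cC$ contain only odd harmonics of the cyclotron motion, so $D-2\pi i\nu/T$ is invertible on them. Starting from $a_0=v_1$, we solve $(D-2\pi i\nu/T)a_{j+1}=a_j$ on $\cC$ and extend each solution smoothly. Then $a_1$ is the function $a$ of Eq.~(\ref{aeq}). Since $\omega/B=2\pi\nu/T$, Eqs.~(\ref{div}), (\ref{force}) and (\ref{semi}) yield
\begin{equation}
\big\|\Op(a_j)+F[a_{j+1}]\big\|_*\le2B^\beta\|\Op(a_{j+1})\|_*+O_\prec(B^{1/2}).
\label{rec}
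\end{equation}
In the static case, $-F[a_1]$ is the velocity of the guiding center.

\subsection{Reduction to one plaquette}

Translation invariance gives
\begin{equation}
\|F[a]\|_*^2=\sum_p\Ex[\xi_0\xi_pI_p],\qquad I_p={\rm Tr}(w_0^\dagger P'w_pP).
\end{equation}
The uniform distribution satisfies $\Ex[\xi f(\xi)]=\frac12\Ex[(3\kappa-\xi^2)f'(\xi)]$. Each term with $p\ne0$ is therefore bounded by $CB^2\,\Ex|\partial_0\partial_pI_p|$. The terms with $|p|>M$ have a negligible sum, by Eq.~(\ref{range}).

For the others we expand $\partial_0\partial_pI_p$ by the Leibniz rule. Derivatives of the phases in $w_0$ and $w_p$ preserve the rapid decay of these kernels. Every term contains one matrix element from $P$ and one from $P'$, each joining a site near $0$ to a site near $p$. At least one of the two carries no $\partial_p$. By Eq.~(\ref{der}) and the Schwarz inequality, its absolute values sum over $|p|\le M$ to $O_\prec(MB^{-1/2})$. The other matrix element is $O_\prec(1)$. The terms with $p\neq0$ thus add up to $O_\prec(B^2MB^{-1/2})=O_\prec(B^{1/2})$.

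In the remaining term $\partial_0I_0\prec1$, so $I_0$ depends on $\xi_0$ only through a correction $O_\prec(B)$. We conclude that
\begin{equation}
\|F[a]\|_*^2=\kappa\,\Ex\,{\rm Tr}(w_0^\dagger P'w_0P)+O_\prec(B^{1/2}).
\label{one}
\end{equation}
The operators $P$ and $P'$ in this formula still contain the disorder to all orders.

\section{Local density of states}

We next determine $P$ near the origin in an individual sample. We show that there is an absolute constant $\gamma>0$ such that, in a suitable gauge and outside an event of negligible probability,
\begin{equation}
P(x,y)=\oint d\mu\,e^{ik\cdot(x-y)}\,n_\eta(\varphi-\Phi_k)+O_\prec(B^{\gamma/2}),\qquad |x|,|y|\le B^{-\beta}.
\label{local}
\end{equation}
Here
\begin{equation}
n_\eta(u)=2\pi\sum_{n}\delta_{\eta T/B}(u-2\pi n)=\sum_m\hat\delta_1(mTB^\beta)e^{imu},
\label{comb}
\end{equation}
and $\Phi_k$ is the smoothed random flux, defined below, through the orbit that passes the origin with momentum $k$. The same proof applies to $P'$, with $\varphi+2\pi\nu$ in place of $\varphi$.

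Let $H_0$ be the Hamiltonian of the uniform field $B$ in the symmetric gauge. In this section $G_0$, $Z_0$ and $\Op$ refer to $H_0$. If a self-adjoint operator $H_1$ satisfies $\|H_1-H_0\|\prec B$, the resolvent identity, used twice, gives $\|Z_0^{-1}G_1Z_0^{-1}\|\prec1$. For two such operators we therefore have
\begin{equation}
\langle\psi|G_1-G_2|\psi'\rangle\prec\|Z_0\psi\|\,\|Z_0\psi'\|\,\|Z_0(H_1-H_2)Z_0\|.
\label{stab}
\end{equation}

\subsection{Removal of the short wavelengths}

With a negligible error we set $\xi_p=0$ for $|p|>M$. The random part of the vector potential is then $B\sum_p\xi_pA_p$. Let $L=B^{-1+\gamma}$. We write $A_p=A_p^<+A_p^>$, where $A_p^<$ is the convolution of $A_p$ with a smooth radial probability density rescaled to the radius $L$. Then $|\nabla^jA_p^<|\le C_j(L+|x-p|)^{-1-j}$. Since $A_p$ is harmonic outside $p$, the part $A_p^>$ vanishes for $|x-p|>L+2$.

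Define $\alpha$ by $\sum_p\xi_pA_p^<(x)=\alpha(Bx)$. Outside an event of negligible probability, Hoeffding's inequality gives
\begin{equation}
\sup|\nabla^j\alpha|\prec B^{-j\gamma}
\label{alpha}
\end{equation}
up to any fixed order $j$. It also shows that the random phases on all bonds, and on all segments between sites with $|x|\le B^{-\beta}$, are $O_\prec(B)$. The union bound involves only polynomially many points, because the estimates are deterministic beyond the radius $M^2$ and a fine grid suffices inside it. Expanding the bond phases, we have
\begin{equation}
H=H_0+V^<+B\sum_p\xi_pV_p+O_\prec(B^2),
\end{equation}
where $V^<$ is linear in $\alpha$, and $V_p$ is the nonrandom operator linear in $A_p^>$.

We now use the matrix Hoeffding inequality.\cite{Tropp} For fixed Hermitian $d\times d$ matrices $Y_p$, it bounds the probability of $\|\sum_p\xi_pY_p\|>t\,\|\sum_pY_p^2\|^{1/2}$ by $2de^{-ct^2}$. (Matrix concentration has been applied to the weakly disordered Anderson model in Ref.~\onlinecite{BDH}.) We take $Y_p=BZ_0V_pZ_0$. These operators act in a common subspace of dimension $d\le CM^2$. Each $V_p$ is supported in a square of side $CL$, and $\|\sum_pV_p^2\|\le C\ln L$. Equation (\ref{Z}) then gives
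\begin{equation}
\Big\|\sum_pY_p^2\Big\|\prec B^2L\,\Big\|Z_0\sum_pV_p^2Z_0\Big\|\prec BL=B^\gamma.
\end{equation}
With $t=B^{-\beta}$, Eq.~(\ref{stab}) shows that replacing $H$ by $H_0+V^<$ changes $G(x,y)$ by $O_\prec(B^{\gamma/2})$.

\subsection{Averaging over the cyclotron motion}

The rest of this section is deterministic. We use symbols $f(X,k)$ that also depend on $X=Bx$, and we evaluate them in Eq.~(\ref{op}) at $X=B(x+y)/2$. Taylor expansion of the kernels gives
\begin{equation}
\Op(f)\Op(f')=\Op(ff')+O_\gamma(B),\qquad
i[H_0,\Op(f)]=B\,\Op(\cD f)+O_\gamma(B^2),
\label{calc}
\end{equation}
where $\cD=v\cdot\nabla_X+D$. The remainders involve a fixed number of derivatives, and by Eq.~(\ref{alpha}) each derivative costs at most $B^{-\gamma}$. Accordingly $O_\gamma(Y)$ means $O_\prec(B^{-N\gamma}Y)$ with an absolute constant $N$. Equations (\ref{div}) and (\ref{stab}) hold in this sense as well. For real $f$ we also have
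\begin{equation}
e^{it\Op(f)}=\Op(e^{itf})+O_\gamma\big(B(1+|t|)^N\big),
\label{expo}
\end{equation}
as one sees by differentiating $e^{-it\Op(f)}\Op(e^{itf})$ with respect to $t$.

By the midpoint rule, $V^<=B\,\Op(f)+O_\gamma(B^2)$ with $f=-\alpha(X)\cdot v(k)$. Let $J$ be the rotation by $\pi/2$. Near $\cC$, the flow of $\cD$ conserves the guiding center $R=X-Jk$. For $k\in\cC$ the point $X$ runs clockwise around $R+J\Omega$. The average of $f$ over this orbit is $\Phi(R)/T$, where
\begin{equation}
\Phi(R)=\int_{R+J\Omega}{\rm curl}\,\alpha\;d^2X.
\end{equation}
The flux in Eq.~(\ref{local}) is $\Phi_k=\Phi(-Jk)$.

We remove the oscillating part of $f$ by the averaging method.\cite{Weinstein} For $k\in\cC$ put
\begin{equation}
s(X,k)=\frac1T\int_0^Tt\,\big[f(X_t,k_t)-\Phi(R)/T\big]\,dt,
\end{equation}
where $(X_t,k_t)$ is the flow. Then $\cD s=f-\Phi(R)/T$ on $\cC$. We extend $s$ to a real symbol. We also extend $\Phi(X-Jk)$ from a neighborhood of $\cC$ by a cutoff in $k$. Call the resulting operators $\hat s$ and $\hat\Phi$. Expanding the conjugation to first order, and using Eqs.~(\ref{div}) and (\ref{calc}), we find
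\begin{equation}
e^{i\hat s}(H_0+V^<)e^{-i\hat s}=H_{\rm eff}+(H_0-E)\,O_\gamma(B)+O_\gamma(B^2),\qquad
H_{\rm eff}=H_0+\frac BT\hat\Phi.
\end{equation}
The two remainders become $O_\gamma(B^{1/2})$ when they are placed between two factors $Z_0$. For $|x|\le B^{-\beta}$, Eq.~(\ref{expo}) gives
\begin{equation}
\psi_x\equiv e^{i\hat s}|x\rangle=\Op\big(e^{is(0,k)-ik\cdot x}\big)|0\rangle+O_\gamma(B),
\label{psi}
\end{equation}
so that $Z_0\psi_x=O_\gamma(1)$ by Eq.~(\ref{Z}). By Eq.~(\ref{stab}), the $(x,y)$ element of the resolvent of $H_0+V^<$ equals $\langle\psi_x|G_{\rm eff}|\psi_y\rangle+O_\gamma(B^{1/2})$.

\subsection{Shifted Landau levels}

The operator $\hat\Phi$ may now be treated as a number, in the following precise sense. Its symbol is annihilated by $\cD$ near $\cC$, so $[H_0,\hat\Phi]=(H_0-E)O_\gamma(B)+O_\gamma(B^2)$. Consequently
\begin{equation}
[\hat\Phi,G_0]=G_0[H_0,\hat\Phi]G_0=O_\gamma(1).
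\label{comm}
\end{equation}
Let $\vartheta(u)$ be a smooth cutoff of width $O_\gamma(1)$ that equals one on the spectrum of $\hat\Phi$ and on the range of $\Phi_k$. Define functions $\Gamma(t)$ of $H_0$, and an operator $\Pi$, by
\begin{equation}
\vartheta(u)\,G_0(z-Bu/T)=\int\Gamma(t)e^{itu}dt,\qquad \Pi=\int\Gamma(t)e^{it\hat\Phi}dt.
\label{Gamma}
\end{equation}
Each derivative in $u$ produces a factor of order $BG_0=O_\gamma(1)$. Hence the norms of $Z_0^{-2}\Gamma(t)$ and $[\hat\Phi,\Gamma(t)]$ have integrals $O_\gamma(1)$ against any fixed power of $1+|t|$. By construction $(H_0-z)\Pi+(B/T)\Pi\hat\Phi=\vartheta(\hat\Phi)=1$, and so
\begin{equation}
(H_{\rm eff}-z)\Pi=1+\frac BT[\hat\Phi,\Pi]=1+O_\gamma(B).
\end{equation}
Since $G_{\rm eff}^\dagger\psi_x=O_\gamma(B^{-1/2})$, we may replace $G_{\rm eff}$ by $\Pi$ with an error $O_\gamma(B^{1/2})$.

Next we insert Eqs.~(\ref{expo}) and (\ref{psi}), and set $X=0$ in the symbols that act on $|0\rangle$. This changes the vectors by $O_\gamma(B)$, and the matrix element by $O_\gamma(B^{1/2})$. All remaining operators commute with the magnetic translations, and on such operators $\langle0|\cdot|0\rangle$ is a trace. The factors $e^{\pm is(0,k)}$ therefore cancel, and we obtain
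\begin{equation}
\langle\psi_x|G_{\rm eff}|\psi_y\rangle=\int dt\,\langle0|\Gamma(t)\,\Op(c_t)|0\rangle+O_\gamma(B^{1/2}),
\label{trace}
\end{equation}
where $c_t(k)=e^{ik\cdot(x-y)+it\Phi_k}$ on $\cC$.

We now integrate over $z$ with the weight $\lambda(z)$. This replaces the resolvent in Eq.~(\ref{Gamma}) by $\delta_\eta(H_0-E+Bu/T)$, and the new $\Gamma(t)$ is supported where $H_0-E=O_\gamma(B)$. Let $\bar c_t=\rho^{-1}\oint c_t\,d\mu$. On $\cC$ we can write $c_t-\bar c_t=Dg_t$. By Eqs.~(\ref{div}) and (\ref{calc}),
\begin{equation}
\Op(c_t)=\bar c_t+\frac iB[H_0,\Op(g_t)]+(H_0-E)\,O_\gamma(1)+O_\gamma(B).
\end{equation}
The commutator has zero trace against $\Gamma(t)$. The last two terms contribute $O_\gamma(B)$, because $\langle0|Z_0^2|0\rangle\prec1$. Performing the integral over $t$, we arrive at
\begin{equation}
P(x,y)=\frac1\rho\oint d\mu\,e^{ik\cdot(x-y)}\langle0|\delta_\eta(H_0-E+B\Phi_k/T)|0\rangle
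+O_\prec(B^{\gamma/2})+O_\gamma(B^{1/2}).
\label{last}
\end{equation}

Only the density of states of the clean system remains. For this we use the Onsager rule, as proved by Helffer and Sj\"ostrand.\cite{HS} In a compact subinterval of $(-4,0)$, the spectrum of $H_0$ consists of clusters lying within $O(B^2)$ of the solutions of $S(E_n)=2\pi B(n+\frac12)$, and each cluster contains $B/2\pi$ states per site. The relevant levels satisfy $E_n-E=(B/T)(2\pi n-\varphi)+O_\gamma(B^2)$. The matrix element in Eq.~(\ref{last}) is therefore $\rho\,n_\eta(\varphi-\Phi_k)+O_\gamma(B)$. The total error is $O_\prec(B^{\gamma/2}+B^{1/2-N\gamma})$. The choice $\gamma=1/(2N+1)$ proves Eq.~(\ref{local}).

\section{Disorder average}

We insert Eq.~(\ref{local}) into Eq.~(\ref{one}). The exceptional event and the sites beyond the radius $B^{-\beta}$ give negligible contributions, by Eq.~(\ref{der}) and the decay of $w$. On the other sites the phases in $w_0$ are $1+O_\prec(B)$. With Eq.~(\ref{born}) and $\varphi'=\varphi+2\pi\nu$, we get
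\begin{equation}
\|F[a]\|_*^2=\kappa\oint\!\!\oint d\mu\,d\mu'\,W|a(k)-a(k')|^2\,
\Ex\big[n_\eta(\varphi-\Phi_k)\,n_\eta(\varphi'-\Phi_{k'})\big]+O_\prec(B^{\gamma/2}).
\label{pre}
\end{equation}
The weight $W|a(k)-a(k')|^2$ is bounded.

By its definition, $\Phi_k=B\sum_p\xi_p\chi_p(k)$ with nonrandom coefficients $0\le\chi_p(k)\le1$. These coincide with the indicator function of the region $J(\Omega-k)/B$, except on the $O(L/B)$ plaquettes near its boundary. Hence
\begin{equation}
B^2\sum_p\chi_p(k)\chi_p(k')=S-\Delta(q)+O(B^\gamma).
\end{equation}
Since the $\xi_p$ are independent and $|\Ex e^{it\xi}-e^{-\kappa t^2/2}|\le C|t|^3$, it follows that
\begin{equation}
\Ex\,e^{-i(m\Phi_k-m'\Phi_{k'})}=e^{-\kappa U/2}+O\big((|m|+|m'|)^3B^\gamma\big),\qquad
U=S(m-m')^2+2mm'\Delta(q).
\end{equation}
When this is summed with the coefficients in Eq.~(\ref{comb}), the error is $O_\prec(B^\gamma)$.

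It remains to replace these coefficients by one. Put $r=m-m'$ and $l=m+m'$. Since $\Delta\le S$, we have $U\ge(Sr^2+\Delta l^2)/2$. Moreover $\Delta(q)\ge c|q|$, because a chord of $\Omega$ of length $\ell$ parallel to $q$ contributes a length $\min(\ell,|q|)$ to $\Omega\setminus(\Omega+q)$. Thus
\begin{equation}
\oint\!\!\oint d\mu\,d\mu'\,e^{-\kappa U/2}\le\frac{Ce^{-cr^2}}{1+l^2},
\end{equation}
which proves the absolute convergence used in Sec.~III. The product of the two coefficients differs from one by at most $C\min[1,B^{2\beta}(r^2+l^2)]$. The replacement therefore costs $O(B^\beta)$.

We choose $\beta_0$ so small that all errors $O_\prec(B^{\gamma/2})$ are $O(B^\beta)$. The exponents $N$ do not depend on the symbol $a$, and so neither does $\beta_0$. For every symbol $a$ we then have
\begin{equation}
\|F[a]\|_*^2=\kappa\oint\!\!\oint d\mu\,d\mu'\,W|a(k)-a(k')|^2\,\cN(\varphi,\varphi';q)+O(B^\beta).
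\label{Ffin}
\end{equation}
In particular $\|F[a_j]\|_*=O(1)$ for each $j$. Iterating Eq.~(\ref{rec}), and using the trivial bound $\|\Op(a_n)\|_*\le C/\eta$ at the last step, gives $\|\Op(a_1)\|_*\le C+CB^{(n-1)\beta}/\eta$. This is bounded if $n$ is large. The case $j=0$ of Eq.~(\ref{rec}) now gives $\|\Op(v_1)\|_*=\|F[a_1]\|_*+O(B^\beta)$. Together with Eq.~(\ref{Ffin}), this completes the proof of Eq.~(\ref{main}).

\section{Discussion}

We first compare the result with the Drude theory. In that theory an electron is scattered at the Born rate $2\pi\kappa B^2W\,d\mu'$, and its guiding center jumps by $|q|/B$. For $\omega_c\tau\gg1$, where $\tau$ is the transport time, the Einstein relation gives
\begin{equation}
\sigma_{\rm D}=\pi^2\kappa\oint\!\!\oint d\mu\,d\mu'\,W|q|^2
\end{equation}
at all frequencies much smaller than $\omega_c$. This is the constant denoted by $A_1/A_2$ in Ref.~\onlinecite{KO04}. Equation (\ref{harm}) shows that the mean over the oscillation is strictly larger:
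\begin{equation}
\sigma_0-\sigma_{\rm D}=2\pi^2\kappa\sum_{m\ge1}\oint\!\!\oint d\mu\,d\mu'\,W|q|^2e^{-\kappa m^2\Delta(q)}>0.
\label{excess}
\end{equation}
The excess does not depend on $B$, although $\omega_c\tau$ diverges as $B\to0$. It arises because the two orbits share part of their flux, so that their Landau levels are aligned more often than by chance. Multiplying $\sigma_{\rm D}$ by the square of the normalized averaged density of states amounts to setting $\Delta=S$, which neglects the shared flux.

The oscillation survives because the variance of the flux per plaquette, $\kappa B^2$, compensates the area of the orbit, $S/B^2$. The argument of Sec.~VI, applied to Eq.~(\ref{local}) with $x=y$, gives the averaged density of states $\rho\sum_me^{im\varphi-\kappa Sm^2/2}$. This is the Gaussian broadening of Ref.~\onlinecite{AAMW1}. For the conductivity we find instead
\begin{equation}
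e^{-\kappa S/2}<\frac{\sigma_1}{\sigma_0}<2e^{-\kappa S/2}.
\label{amp}
\end{equation}
Indeed, for $x=e^{-\kappa\Delta}<1$ the Jacobi triple product gives
\begin{equation}
\frac{\sum_mx^{m(m+1)}}{\sum_mx^{m^2}}=\prod_{n\ge1}\frac{(1+x^{2n-2})(1+x^{2n})}{(1+x^{2n-1})^2},
\end{equation}
and every factor exceeds one. The ratio is less than two because its numerator equals $2\sum_{m\ge0}x^{m(m+1)}$. Since $\sigma_1>0$, the conductivity has no limit as $B\to0$. Its first harmonic is always relatively stronger than that of the density of states, as was observed in Ref.~\onlinecite{KO04}. The two quantities thus do not have the same harmonics in this model.

A simple form emerges for $E\to-4$ at fixed $\kappa S$, where $\cC$ becomes a circle. For a scattering angle $0<\theta<\pi$ we then have $W=\cot^2(\theta/2)$ and $|q|^2=(4S/\pi)\sin^2(\theta/2)$, while $\rho=1/4\pi$. The fractional overlap of the two orbits is $\zeta=1-\Delta/S=1-(\theta+\sin\theta)/\pi$. Since $|d\zeta/d\theta|=(2/\pi)\cos^2(\theta/2)$ is proportional to $W|q|^2$, we obtain
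\begin{equation}
\sigma_*=\frac{\kappa S}{8\pi}\int_0^1\cN\,d\zeta
=\frac1{8\pi}\sum_{m,m'}e^{i(m-m')\varphi-\kappa S(m^2+m'^2)/2}\,\frac{e^{\kappa Smm'}-1}{mm'}.
\label{circ}
\end{equation}
The last fraction is read as $\kappa S$ when $mm'=0$. Let $\Phi$ be a centered Gaussian variable of variance $\kappa S$, and let $n_{\rm loc}$ be the integer nearest to $(S/B+\Phi)/2\pi$. This is the number of Landau levels below $E$ at a given guiding center. It has the Fourier expansion
\begin{equation}
2\pi n_{\rm loc}=\varphi+\pi+\Phi+\sum_{m\ne0}\frac{e^{im(\varphi+\Phi)}}{im}.
\end{equation}
The covariances of the terms of this expansion are exactly the terms of the sum in Eq.~(\ref{circ}). Therefore
\begin{equation}
\sigma_*=\frac\pi2\,{\rm Var}(n_{\rm loc}).
\label{var}
\end{equation}
The Drude value $\kappa S/8\pi$ results if the rounding to an integer is omitted. For $\kappa S\to0$, Eq.~(\ref{var}) has peaks of the universal height $\pi/8$. For $\kappa S\to\infty$ the oscillation disappears, but the rounding adds $1/12$ to the variance, and an excess $\pi/24$ over the Drude value remains.

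At a general energy, $\sigma_{\rm D}$ can be evaluated with Jacobi elliptic functions of modulus $\mathsf k=(1-E^2/16)^{1/2}$. Let $\mathsf K$, $\mathsf K'$ and $\mathsf E$ be the complete elliptic integrals, and let $y=\pi\mathsf K'/2\mathsf K$. With $k_\pm=(k_1\pm k_2)/2$, the Fermi curve is $\sin k_+=\mathsf k\,{\rm sn}\,u$, $\sin k_-=\mathsf k\,{\rm cd}\,u$, and $d\mu=du/8\pi^2$. The addition theorem turns Eq.~(\ref{W}) into $W=[1+{\rm cn}(u-u')]/[1-{\rm cn}(u-u')]$. The standard Fourier series\cite{WW} show that $k_\pm$ have only odd harmonics, with amplitudes $2/(n\cosh ny)$. They also show that, for odd $n$, the mean of $W\{1-\cos[\pi n(u-u')/2\mathsf K]\}$ is
\begin{equation}
\Lambda_n=1-\frac{2\mathsf E}{\mathsf K}+\frac{\pi^2n}{2\mathsf K^2}\tanh ny.
\end{equation}
It follows that
\begin{equation}
\sigma_{\rm D}=\frac{4\kappa\mathsf K^2}{\pi^2}\sum_{n=1,3,\dots}\frac{\Lambda_n}{n^2\cosh^2ny}.
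\end{equation}
For $|E|=0.5$ and $\kappa=1/3$, the parameters of Ref.~\onlinecite{KO04}, one has $\mathsf K\simeq3.475$, $\mathsf E\simeq1.023$ and $y\simeq0.713$. Hence $\sigma_0>\sigma_{\rm D}\simeq0.69$. Since $\kappa S\simeq5.1$, the relative amplitude $2\sigma_1/\sigma_0$ lies between about $0.16$ and $0.32$. As a check of the normalization, the same rates give the Boltzmann conductivity for fluxes of equal width and zero mean. It is $(4\pi^2/\kappa B^2\mathsf K^2)\sum_n(\Lambda_n\cosh^2ny)^{-1}\simeq0.97/h_{\rm rf}^2$, and the published numerical value is $0.95/h_{\rm rf}^2$.\cite{KO03,KO04}

Finally, we comment on the range of the result. The time $1/\eta$ contains a diverging number of cyclotron periods, but it is shorter than $\tau\sim B^{-2}$, and we have not optimized $\beta_0$. Our proof does not cover $\eta\lesssim B^2$ or the two-terminal conductance. In those cases repeated scattering and localization are expected to modify a conductivity of order $e^2/h$. The simulations of Ref.~\onlinecite{KO04} extend to several times $\tau$, so exact agreement with them should not be expected.

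In summary, we have determined the weak-field asymptotics of the Kubo--Greenwood conductivity in random magnetic fields whose mean and fluctuation are of the same order. The conductivity approaches an explicit positive periodic function of the inverse field, in units of $e^2/h$. Its mean exceeds the Drude value, and its oscillation is stronger than that of the density of states. Near the band edge it measures the variance of the local filling of the Landau levels.

\begin{thebibliography}{99}
\bibitem{HLR} B. I. Halperin, P. A. Lee, and N. Read, Phys. Rev. B {\bf 47}, 7312 (1993).
\bibitem{KO03} T. Kawarabayashi and T. Ohtsuki, Phys. Rev. B {\bf 67}, 165309 (2003).
\bibitem{KO04} T. Kawarabayashi and T. Ohtsuki, arXiv:cond-mat/0411183.
\bibitem{AAMW1} A. G. Aronov, E. Altshuler, A. D. Mirlin, and P. W\"olfle, Europhys. Lett. {\bf 29}, 239 (1995); arXiv:cond-mat/9404071.
\bibitem{AAMW2} A. G. Aronov, E. Altshuler, A. D. Mirlin, and P. W\"olfle, Phys. Rev. B {\bf 52}, 4708 (1995).
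\bibitem{Ando} T. Ando, J. Phys. Soc. Jpn. {\bf 37}, 1233 (1974).
\bibitem{RMP} I. A. Dmitriev, A. D. Mirlin, D. G. Polyakov, and M. A. Zudov, Rev. Mod. Phys. {\bf 84}, 1709 (2012).
\bibitem{EMPW} F. Evers, A. D. Mirlin, D. G. Polyakov, and P. W\"olfle, Phys. Rev. B {\bf 60}, 8951 (1999).
\bibitem{MWEPW} A. D. Mirlin, J. Wilke, F. Evers, D. G. Polyakov, and P. W\"olfle, Phys. Rev. Lett. {\bf 83}, 2801 (1999).
\bibitem{DMP} I. A. Dmitriev, A. D. Mirlin, and D. G. Polyakov, Phys. Rev. B {\bf 70}, 165305 (2004).
\bibitem{RS} M. E. Raikh and T. V. Shahbazyan, Phys. Rev. B {\bf 47}, 1522 (1993).
\bibitem{RAG} A. M. Rudin, I. L. Aleiner, and L. I. Glazman, Phys. Rev. B {\bf 58}, 15698 (1998).
\bibitem{EH} L. Erd\H{o}s and D. Hasler, arXiv:1101.2139.
\bibitem{BH} S. Becker and R. Han, arXiv:2004.06189.
\bibitem{KLM} A. Klein, O. Lenoble, and P. M\"uller, Ann. of Math. {\bf 166}, 549 (2007).
\bibitem{Nenciu} G. Nenciu, Rev. Mod. Phys. {\bf 63}, 91 (1991); M. M\u{a}ntoiu and R. Purice, J. Math. Phys. {\bf 45}, 1394 (2004).
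\bibitem{KMH} R. Kubo, S. J. Miyake, and N. Hashitsume, Solid State Phys. {\bf 17}, 269 (1965).
\bibitem{DS} M. Dimassi and J. Sj\"ostrand, {\it Spectral Asymptotics in the Semi-Classical Limit} (Cambridge University Press, 1999), Chap.~8.
\bibitem{Mourre} E. Mourre, Commun. Math. Phys. {\bf 78}, 391 (1981).
\bibitem{Tropp} J. A. Tropp, Found. Comput. Math. {\bf 12}, 389 (2012), Theorem 1.3.
\bibitem{BDH} A. Black, R. Drogin, and F. Hern\'andez, {\it Self-consistent equations and quantum diffusion for the Anderson model}, preprint (2025).
\bibitem{Weinstein} A. Weinstein, Duke Math. J. {\bf 44}, 883 (1977).
\bibitem{HS} B. Helffer and J. Sj\"ostrand, M\'em. Soc. Math. France {\bf 34} (1988); Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 52}, 303 (1990).
\bibitem{WW} E. T. Whittaker and G. N. Watson, {\it A Course of Modern Analysis}, 4th ed. (Cambridge University Press, 1927), Chap.~22.
\end{thebibliography}

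\end{document}
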